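# Sharp log-Lipschitz embeddings without cube slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact subset of a Banach space such that $X-X$ has Assouad dimension less than $d<N$. Robinson proved that a prevalent linear map into $\mathbb R^N$ is bi-Lipschitz on $X$ up to a logarithmic factor with any exponent $\gamma>(\alpha N+1)/(N-d)$. Here $\alpha=1$ in general and $\alpha=1/2$ in Hilbert space. His proof uses a different measure in each case, and two estimates from convex geometry, one of them Ball's cube-slicing theorem. We give a short, self-contained proof that uses one random series for both cases and no convex geometry.

## 1. The theorem and its history

Let $B$ be a real Banach space, and let $\mathcal L$ be the space of bounded linear maps $B\to\mathbb R^N$ with the operator norm. The Euclidean norm is written $|\cdot|$.

A metric space is *$(M,d)$-homogeneous* if, for all $0<\rho<r$, every ball of radius $r$ can be covered by at most $M(r/\rho)^d$ balls of radius $\rho$. Its *Assouad dimension* $d_{\rm A}$ is the infimum of the $d$ for which this holds with some $M$.

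A subset of $\mathcal L$ is *prevalent* [5] if it contains a Borel set $G$ such that some compactly supported Borel probability measure $\mu$ satisfies $\mu(G-f)=1$ for every $f\in\mathcal L$.

**Theorem** (Robinson [10, Theorem 3.1]). *Let $X\subset B$ be compact, with $d_{\rm A}(X-X)<d<N$. Put $\alpha=1/2$ if $B$ is a Hilbert space and $\alpha=1$ otherwise, and let*
$$\gamma>\frac{\alpha N+1}{N-d}.$$
*Then there is a prevalent set of maps $T\in\mathcal L$ that are injective on $X$ and, for some $c_T,\rho_T>0$, satisfy*
$$\frac1{c_T}\,\frac{\|x-y\|}{\bigl|\log\|x-y\|\bigr|^{\gamma}}\le |Tx-Ty|\le c_T\|x-y\| \tag{1}$$
*for all $x,y\in X$ with $0<\|x-y\|\le\rho_T$.*

### Previous results

Building on the method of Hunt and Kaloshin [4], Olson and Robinson [7] obtained $\alpha=3/2$ in Hilbert space, and Robinson [9] obtained $\alpha=2$ in Banach space. Pinto de Moura and Robinson [8] showed that the limiting exponents $1/2$ and $1$ cannot be lowered.

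Robinson [10] attained these exponents with two constructions.

- In Banach space he samples from the unit balls of finite-dimensional subspaces of $B^*$. He then applies Hunt and Kaloshin's bound for the proportion of a convex body that lies in a slab.
- In Hilbert space he samples from cubes in mutually orthogonal subspaces. He then applies Ball's theorem [1], a sharpening of Hensley's [3], that hyperplane sections of the unit cube have volume at most $\sqrt2$ in every dimension.

This is the simplest earlier proof that I know. The journal version [11] uses a slicing theorem for products of balls in place of Ball's theorem. Margaris [6] weakens the covering hypothesis in Banach space, and keeps the Hunt–Kaloshin measure and estimate. Fukano [2] has recently embedded every almost homogeneous metric space in a Euclidean space with any exponent $\gamma>1$. Those maps are nonlinear, and that result gives neither prevalence nor the exponent $1/2$.

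### What is new

The contribution is a simpler proof of the full theorem. In both cases we perturb by the same series of rank-one maps,
$$Lx=\sum_k k^{-s}\psi_k(x)\,\xi_k ,\qquad s>\alpha,$$
where the $\psi_k$ are norming functionals and the $\xi_k$ are independent and uniform on $[-1,1]^N$.

In Hilbert space there is no need to orthogonalise the $\psi_k$, because independence already makes the terms orthogonal in mean square. Each difference $x-y$ is therefore still detected by a single $\psi_k$. As a result, the only volume we need is that of a cube in $\mathbb R^N$.

The dyadic shells, the nets, and the idea of a weighted random perturbation come from [4, 7]. The use of norming functionals at net points comes from [9]. We quote no result from these papers. The proof uses only the Hahn–Banach theorem and basic measure theory.

## 2. Proof of the theorem

Choose $s>\alpha$ so close to $\alpha$ that
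$$\gamma(N-d)>sN+1. \tag{2}$$

**Step 1: nets and functionals.** Let $D=\max(1,\operatorname{diam}X)$. For $j\ge1$ define the rescaled shell
$$S_j=\{u\in 2^jD^{-1}(X-X):\ 1\le\|u\|\le2\}.$$
The sets $2^jD^{-1}(X-X)$ are all $(M_0,d)$-homogeneous with the same $M_0$. Given $0<\varepsilon\le1$, cover the ball of radius $3$ about $0$ in this set by balls of radius $\varepsilon/2$, and pick a point of $S_j$ in each ball that meets $S_j$. With $M=6^dM_0$, this shows that
$$S_j\text{ contains an }\varepsilon\text{-net with at most }M\varepsilon^{-d}\text{ points.} \tag{3}$$

List the points of such $\frac12$-nets of $S_1,S_2,\dots$, in that order, as $v_1,v_2,\dots$. By Hahn–Banach, choose $\psi_k\in B^*$ with $\|\psi_k\|=1$ and $\psi_k(v_k)=\|v_k\|\ge1$. Put $m=2^dM$. Every $u\in S_j$ is within $\frac12$ of some $v_k$ with $k\le mj$, so
$$\text{for every }u\in S_j\text{ there is }k\le mj\text{ with }\psi_k(u)\ge\tfrac12. \tag{4}$$

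**Step 2: the measure.** Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[-1,1]^N$, and put
$$L=\sum_k k^{-s}\psi_k(\cdot)\,\xi_k .$$
If $s>1$, this series converges absolutely in $\mathcal L$. If $B$ is a Hilbert space and $s>\frac12$, it converges in mean square. Indeed, $B^*$ is then a Hilbert space. Fix $i\le N$ and let $\eta_k$ be the $i$th coordinate of $\xi_k$. Since $\mathbb E\,\eta_k\eta_l=0$ for $k\ne l$,
$$\mathbb E\,\Bigl\|\sum_{k=a}^b k^{-s}\eta_k\psi_k\Bigr\|^2=\frac13\sum_{k=a}^b k^{-2s}\longrightarrow0\qquad(a,b\to\infty). \tag{5}$$
This is the only place where the two cases differ.

The random map $L$ takes values in a fixed separable closed subspace of $\mathcal L$. Hence for each $n\ge1$ there is a finite union $K_n$ of closed balls of radius $1/n$ with $\mathbb P(L\notin K_n)\le3^{-n}$. The set $K=\bigcap_nK_n$ is closed and totally bounded, hence compact, and $\mathbb P(L\in K)\ge\frac12$. (This is Ulam's tightness argument.) Let $\mu$ be the law of $L$ conditioned on $L\in K$.

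**Step 3: one point.** For all $f\in\mathcal L$, $u\in S_j$ and $r>0$, the unconditioned probability satisfies
$$\mathbb P\bigl(|(f+L)u|\le r\bigr)\le\bigl(2(mj)^s\,r\bigr)^N. \tag{6}$$
To see this, take $k$ from (4) and write $(f+L)u=Y+t\xi_k$. Here $t=k^{-s}\psi_k(u)\ge\frac12(mj)^{-s}$, and $Y$ depends only on the $\xi_l$ with $l\ne k$. Given $Y$, the event confines $\xi_k$ to a cube of side $2r/t$. This has probability at most $(r/t)^N$, which proves (6).

**Step 4: all points.** For $0<\delta\le1$ put $\varepsilon_j=\delta j^{-\gamma}$, and define the closed set
$$G_\delta=\{T\in\mathcal L:\ |Tu|\ge\varepsilon_j\text{ for all }j\ge1\text{ and }u\in S_j\}.$$
Fix $f\in\mathcal L$, and let $R=1+\max_{A\in K}\|f+A\|$. For each $j$, fix an $\varepsilon_j$-net of $S_j$ as in (3).

Suppose that $L\in K$ and $f+L\notin G_\delta$. Then $|(f+L)u|<\varepsilon_j$ for some $j$ and some $u\in S_j$. A net point $v$ within $\varepsilon_j$ of $u$ therefore has $|(f+L)v|\le R\varepsilon_j$. Summing (6) over all the net points gives
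$$
\begin{aligned}
\mu\{A:\ f+A\notin G_\delta\}
&\le 2\,\mathbb P(L\in K,\ f+L\notin G_\delta)\\
&\le 2\sum_{j\ge1}M\varepsilon_j^{-d}\bigl(2(mj)^sR\,\varepsilon_j\bigr)^N\\
&=2M(2m^sR)^N\,\delta^{N-d}\sum_{j\ge1}j^{\,sN-\gamma(N-d)} .
\end{aligned}\tag{7}
$$
The last sum is finite by (2), so the bound tends to $0$ with $\delta$. Thus the Borel set $G=\bigcup_nG_{1/n}$ has $\mu(G-f)=1$. Since $\mu$ does not depend on $f$, the set $G$ is prevalent.

Finally, let $T\in G_\delta$ and $0\ne z\in X-X$. Put $j=\lfloor\log_2(2D/\|z\|)\rfloor\ge1$. Then $u=2^jz/D$ lies in $S_j$, so
$$\frac{|Tz|}{\|z\|}=\frac{|Tu|}{\|u\|}\ge\frac{\delta}{2j^{\gamma}}.$$
Hence $T$ is injective on $X$. If $\|z\|\le1/(2D)$, then $j\le3\bigl|\log\|z\|\bigr|$, which gives the lower bound in (1). The upper bound holds because $T$ is bounded. ∎

## 3. Comparison with the earlier proof

The Hilbert space construction in [10] orthogonalises so that the series converges for *every* choice of coefficients. After orthogonalisation, a vector of $S_j$ may be spread over about $j$ directions, with every coordinate of size about $j^{-1/2}$. Conditioning on all but one coefficient would then lose a factor $j^{1/2}$, which is the whole gain over the Banach case. The slicing theorem is there to recover that factor.

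Prevalence does not require convergence for every choice of coefficients. Mean-square convergence defines a measure, and restricting it to a compact set costs only the factor $2$ in (7). Without orthogonalisation the loss never occurs, so no slicing theorem, even a weak one, is needed.

| | Proof in [10] | Section 2 |
|---|---|---|
| Preparation | Two lemmas producing subspaces, one with orthogonalisation | One list of functionals |
| Measure | Two constructions | One series |
| Estimate at one point, Banach space | Hunt–Kaloshin slab estimate | Volume of a cube in $\mathbb R^N$ |
| Estimate at one point, Hilbert space | Ball's theorem, in unbounded dimension | The same computation |
| Conclusion | Union bound and Borel–Cantelli, at small scales | Union bound, at all scales |

Because Step 4 covers all scales, it also gives injectivity on $X$. In [6, 7] injectivity comes from a separate Hölder embedding theorem.

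## 4. Two by-products

Neither of the following is needed for the theorem.

A Banach space has *type* $p\in[1,2]$ if there is a constant $C$ such that
$$\mathbb E\,\Bigl\|\sum_k\sigma_k\phi_k\Bigr\|^2\le C\Bigl(\sum_k\|\phi_k\|^p\Bigr)^{2/p}$$
for all finite sequences $(\phi_k)$ in the space, where the $\sigma_k$ are independent uniform signs.

**Corollary 1.** *If $B^*$ has type $p$, the theorem holds with $\alpha=1/p$.*

*Proof.* The signs of the $\eta_k$ in (5) are independent and uniform, and are independent of the moduli $|\eta_k|\le1$. Conditioning on the moduli bounds the left side of (5) by $C\bigl(\sum_{k=a}^bk^{-sp}\bigr)^{2/p}$. This tends to $0$ when $s>1/p$. The rest of the proof is unchanged. ∎

For example, it is classical that $L^r$ has type $\min(r,2)$ for $1<r<\infty$. So for $B=L^q$ with $1<q<\infty$ one may take $\alpha=\max(\frac12,1-\frac1q)$.

The second by-product is that a finite-dimensional family of perturbations suffices.

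**Corollary 2.** *Under the hypotheses of the theorem there are an integer $n$ and a bounded linear map $\Phi:B\to\mathbb R^n$ with the following property. For every $f\in\mathcal L$ and Lebesgue-almost every $N\times n$ matrix $A$, the map $f+A\Phi$ is injective on $X$ and satisfies (1).*

*Proof.* Keep $s$ as in (2), and choose $n>d$ with $s>(\alpha n+1)/(n-d)$. Apply Section 2 with $(n,s)$ in place of $(N,\gamma)$. This gives $\Phi$ and $c>0$ such that, for every $j$ and every $u\in S_j$, some coordinate of $\Phi u$ has modulus at least $cj^{-s}$.

Let $L=A\Phi$, where the columns of $A$ are independent and uniform on $[-1,1]^N$. The argument of Step 3 gives (6) with right side $(j^sr/c)^N$. Step 4 then applies, with $K$ the compact set of all possible values of $L$. Hence $f+A\Phi\in G$ for almost every $A\in[-1,1]^{N\times n}$. Replacing $f$ by $f+A_0\Phi$, for each integer matrix $A_0$, completes the proof. ∎
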